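\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title[Planar MHD with temperature-dependent resistivity]
{Global strong solutions to the planar compressible magnetohydrodynamic equations with temperature-dependent resistivity, large data and vacuum}
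\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness of strong solutions to the planar compressible magnetohydrodynamic equations on an interval, for large initial data with vacuum, when the resistivity decreases with the temperature and may tend to zero at any polynomial rate. The heat conductivity need only be bounded below. For positive initial temperature the result covers all the laws
\[
\kappa(\theta)=\theta^q,\qquad \nu(\theta)=\theta^{-\gamma},\qquad q\ge0,\quad \gamma\ge0,
\]
including the Spitzer--H\"arm laws $q=5/2$, $\gamma=3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Magnetohydrodynamics (MHD) couples the motion of a conducting gas to the magnetic field that it carries. For a perfect gas whose state depends on one space variable, the equations read
\begin{align}
&\rho_t+(\rho u)_x=0,\label{a1}\\
&(\rho u)_t+\Big(\rho u^2+P+\frac12|\bb|^2\Big)_x=\lambda u_{xx},\label{a2}\\
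&(\rho\w)_t+(\rho u\w-\bb)_x=\mu\w_{xx},\label{a3}\\
&\bb_t+(u\bb-\w)_x=(\nu(\theta)\bb_x)_x,\label{a4}\\
&C_V\big[(\rho\theta)_t+(\rho u\theta)_x\big]-(\kappa(\theta)\theta_x)_x
=\lambda u_x^2+\mu|\w_x|^2+\nu(\theta)|\bb_x|^2-Pu_x.\label{a5}
\end{align}
The unknowns are the density $\rho\ge0$, the longitudinal velocity $u$, the transverse velocity $\w\in\mathbb R^2$, the transverse magnetic field $\bb\in\mathbb R^2$ and the temperature $\theta\ge0$. The pressure is $P=R\rho\theta$. The viscosities $\lambda,\mu$ and the numbers $R,C_V$ are positive constants, $\kappa$ is the heat conductivity, and $\nu$ is the resistivity. On $\Omega=(0,1)$ we impose
\begin{align}
&(u,\w,\bb,\theta_x)|_{\partial\Omega}=0,\label{a6}\\
&(\rho,u,\w,\bb,\theta)|_{t=0}=(\rho_0,u_0,\w_0,\bb_0,\theta_0).\label{a7}
\end{align}
In a fully ionized plasma $\kappa\sim\theta^{5/2}$ and $\nu\sim\theta^{-3/2}$, see \cite{SH}. The electric current then favors hot regions and heats them further, and one may ask whether it can concentrate in finite time.

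We first recall the one-dimensional theory for large data. Without vacuum it goes back to Kazhikhov \cite{Kaz} for constant coefficients. Chen and Wang \cite{CW}, Wang \cite{W}, and Fan, Jiang and Nakamura \cite{FJN} treated heat conductivities growing sufficiently fast. The law $\kappa=\theta^q$, $q>0$, was studied by Hu and Ju \cite{HJ} and by Huang, Shi and Sun \cite{HSS}. For unbounded intervals see \cite{LSX,LiLiu,LW}. Song and Zhao allowed the viscosities and the resistivity to behave like $\theta^\alpha$ with $\alpha\ge0$ sufficiently small; we refer to the introduction of \cite{LW} for this and related results.

With vacuum, the closest result is that of Fan, Huang and Li \cite{FHL}. They proved that \eqref{a1}--\eqref{a7} has a unique global strong solution when
\begin{equation}\label{old}
\nu\ \text{is constant},\qquad C_1(1+\theta^q)\le\kappa(\theta)\le C_2(1+\theta^q),\quad q>0.
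\end{equation}
J.~Li and M.~Li \cite{LL1,LL2} solved the Cauchy problem with vacuum and without heat conduction, for zero or constant resistivity. In several dimensions, local solutions were constructed in \cite{VH,FY} and global weak solutions in \cite{DF,HW}.

To our knowledge, no result gives global strong solutions of \eqref{a1}--\eqref{a7} for all large data when $\nu$ decays like a fixed negative power of $\theta$, even without vacuum. We prove such a result here. Put
\[
K(\theta)=1+\int_0^\theta\kappa(s)\,ds .
\]
We assume that $\kappa,\nu\in C^2[0,\infty)$ and that, for some constants $\kappa_0>0$ and $m\ge1$,
\begin{equation}\label{H}
\kappa\ge\kappa_0,\qquad \nu>0,\qquad \nu\ \text{is nonincreasing},\qquad K^m\nu\ \text{is nondecreasing}.
\end{equation}
The exponent $m$ may be arbitrarily large.

\begin{Theorem}\label{main}
Assume \eqref{H}. Let $\rho_0,\theta_0\in H^2(\Omega)$ be nonnegative, with $\rho_0\not\equiv0$ and $\theta_0'|_{\partial\Omega}=0$, and let $u_0,\w_0,\bb_0\in H^2(\Omega)\cap H_0^1(\Omega)$. Suppose that
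\begin{equation}\label{comp}
\left\{
\begin{array}{l}
\lambda u_0''-\big(R\rho_0\theta_0+\frac12|\bb_0|^2\big)'=\sqrt{\rho_0}\,g_1,\\[2pt]
\mu\w_0''+\bb_0'=\sqrt{\rho_0}\,\mathbf g_2,\\[2pt]
(\kappa(\theta_0)\theta_0')'+\lambda|u_0'|^2+\mu|\w_0'|^2+\nu(\theta_0)|\bb_0'|^2=\sqrt{\rho_0}\,g_3
\end{array}\right.
\end{equation}
with $g_1,\mathbf g_2,g_3\in L^2(\Omega)$. Then \eqref{a1}--\eqref{a7} has a unique global solution such that $\rho,\theta\ge0$ and, for every $T>0$,
\begin{equation}\label{class}
\begin{aligned}
&\rho\in L^\infty(0,T;H^2),\qquad \rho_t\in L^\infty(0,T;H^1),\\
&(u,\w,\bb,\theta)\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3),\\
&(\sqrt\rho u_t,\sqrt\rho\w_t,\bb_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),\\
&(u_t,\w_t,\bb_t,\theta_t)\in L^2(0,T;H^1).
\end{aligned}
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\kappa=c_1\theta^q$ and $\nu=c_2\theta^{-\gamma}$, where $c_1,c_2>0$ and $q,\gamma\ge0$ are arbitrary. If the data are as in Theorem \ref{main} and $\min\theta_0>0$, then \eqref{a1}--\eqref{a7} has a unique global solution satisfying \eqref{class} and $\theta>0$.
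\end{Corollary}

Theorem \ref{main} has the same data and solution classes as the theorem of \cite{FHL}, and it improves \eqref{old} in two ways. The main one is that $\nu$ may depend on $\theta$ and degenerate as $\theta\to\infty$, with no smallness of the exponent and no relation between $q$ and $\gamma$. The other concerns constant $\nu$, for which \eqref{H} only says $\kappa\ge\kappa_0$. Thus the endpoint $q=0$ is included and the upper bound on $\kappa$ is removed.

\begin{Remark}
Condition \eqref{comp} is the compatibility condition of \cite{CK,FHL}, written with all coefficients and with the sign of $\bb_0'$ dictated by \eqref{a3}. It holds automatically if $\min\rho_0>0$. It is necessary for \eqref{class}, as one sees by taking weak limits in the equations as $t\to0$.
\end{Remark}

\begin{Remark}
We do not claim that \eqref{H} is optimal. Resistivities decaying faster than every power of $K$, and conductivities tending to zero at high temperature, are not covered.
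\end{Remark}

For $\w=\bb=0$ we have the full Navier--Stokes system. Its large solutions were obtained by Kazhikhov and Shelukhin \cite{KS} for positive density. With vacuum they were obtained by Wen and Zhu \cite{WZ} for growing $\kappa$ and by J.~Li \cite{Li} for constant $\kappa$. See \cite{LLS} for temperature-dependent viscosity with vacuum and high boundary temperature.

Let us describe the proof. The difficulty is the term $\nu(\theta)_x\bb_x$ in \eqref{a4}. In a vacuum region the heat flux responds instantly to the Joule heating, and the usual $H^1$ estimate for $\bb$ does not close. We estimate $\bb_x$ pointwise instead, by freezing $\nu$ along a particle path and measuring time by the integral of $\nu$ along that path. The error at each scale is the oscillation of $\nu$. Our main observation (Lemmas \ref{L7} and \ref{L8}) is that this error is small at all but a bounded number of scales, uniformly down to vacuum, because $\theta$ is essentially a supersolution of a heat equation. The resulting estimates lose only an arbitrarily small power of a high norm $\Z$ of the solution, and they lead to $\Z\le C\Z^{1/2}$.

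Several ingredients are borrowed. The density bound is that of \cite{KS,FJN,FHL}, and negative powers of the temperature are used as multipliers in \cite{WZ,FHL}. Bounding the Jacobian through a density-weighted temperature is an idea of \cite{Li}. The effective viscous flux is used as in \cite{Hoff,Li}, and its transverse analogue appears in \cite{LL1}. We also use Kato's inequality, the classical method of frozen coefficients, the Hardy--Littlewood maximal theorem, and the following two inequalities. The first is elementary, and the second is the weak Harnack inequality.

\begin{Lemma}\label{aux}
(i) If $\rho\ge0$ and $M_0=\int_\Omega\rho\,dx>0$, then
\[
\|v\|_{L^\infty}\le\|v_x\|_{L^2}+M_0^{-1/2}\|\sqrt\rho v\|_{L^2},\qquad v\in H^1(\Omega).
\]
(ii) {\rm(\cite{Mo,Tr})} Let $0<\tau_1<\tau_2<\tau_3$, and let $a(z,t)$ be measurable with $0<a_1\le a\le a_2$. If $v\ge0$ is a continuous weak supersolution of $v_t=(av_z)_z$ in $(-1,1)\times(-\tau_3,0]$, then
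\[
\int_{-\tau_2}^{-\tau_1}\!\int_{|z|<3/4}v\,dzdt\le C(a_1,a_2,\tau_1,\tau_2,\tau_3)\min_{|z|\le1/2}v(z,0).
\]
\end{Lemma}

\section{Proof of Theorem \ref{main}}

By rescaling $\theta$ we may take $C_V=1$. We write $\dot v=D_tv=v_t+uv_x$ and $\dot v_x=(\dot v)_x$, and set
\begin{gather*}
\jj=\bb_x,\qquad \E=\nu\jj,\qquad \f=\w_x-u_x\bb,\qquad \Pi=P+\tfrac12|\bb|^2,\\
G=\lambda u_x-\Pi,\qquad \F=\mu\w_x+\bb,\\
S_1=\lambda u_x^2-Pu_x+\mu|\w_x|^2,\qquad S=S_1+\nu|\jj|^2\ge-P^2/(4\lambda).
\end{gather*}
With $K=K(\theta)$, equations \eqref{a2}--\eqref{a5} become
\begin{equation}\label{sys}
\rho\dot u=G_x,\qquad \rho\dot\w=\F_x,\qquad \dot\bb=\E_x+\f,\qquad \rho\dot\theta=K_{xx}+S.
\end{equation}
Define $n$ by $\nu(\theta)=n(K(\theta))$, and let $n(k)=n(1)$ for $k<1$. By \eqref{H},
\begin{equation}\label{n}
\theta\le K/\kappa_0,\qquad 0\le-n'(k)\le m\,n(k)/k,\qquad n(k/M)\le M^mn(k)\quad(M\ge1).
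\end{equation}

Until the end of Lemma \ref{L13} we replace $\rho_0$ by $\rho_0+\varepsilon$, $0<\varepsilon<1$, without changing its name. By \eqref{comp}, the initial values of $\sqrt\rho\dot u$, $\sqrt\rho\dot\w$, $\sqrt\rho\dot\theta$ and $\dot\bb$ are bounded in $L^2$ uniformly in $\varepsilon$. For positive density the local theory is classical (cf.\ \cite{VH,CK,FY}): in Lagrangian variables the system consists of an ordinary differential equation and uniformly parabolic equations with diagonal principal part. There is a solution of class \eqref{class} on compact subintervals of a maximal interval $[0,T_*)$. It can be continued as long as its $H^2$ norm and $\sup\rho^{-1}$ stay bounded, and $\theta\ge0$ by the maximum principle.

Fix $T_0\ge1$ and $T<\min\{T_0,T_*\}$. We write $A\ls B$ if $A\le CB$. Constants may depend on $T_0$, the data, the coefficients and fixed exponents, but not on $\varepsilon$ or $T$. We use $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $L^sL^p=L^s(0,T;L^p(\Omega))$.

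Let $X(y,t)$ be the flow of $u$ and $J=X_y$. In the Lagrangian variables $(y,t)$, the operator $D_t$ is the time derivative, and
\[
\dot J=u_y=Ju_x,\qquad \rho=\rho_0(y)/J,\qquad dx=J\,dy .
\]

\begin{Lemma}\label{L1}
The mass $M_0=\int\rho\,dx$ is conserved, and
\[
\int\big(\rho(\theta+u^2+|\w|^2)+|\bb|^2\big)dx\ls1 .
\]
There is a function $\phi$ with $|\phi|\ls1$, $\phi_x=\rho u$ and $\dot\phi=G$. Along every particle path,
\[
J(y,s)\ls J(y,t)\quad(s\le t),\qquad \rho\ls\rho_0(y)\ls1,\qquad \int_0^T\rho\Pi\,dt\ls1 .
\]
These bounds do not depend on $\kappa$ or $\nu$.
\end{Lemma}

\begin{proof}
The first bound is conservation of energy. Let
\[
\phi(x,t)=\int_0^x\rho_0u_0\,dx'+\int_0^t(G-\rho u^2)(x,s)\,ds .
\]
Then $\phi_x=\rho u$ is bounded in $L^1$, $\dot\phi=G$, and $\frac d{dt}\int\phi\,dx=-\int(\Pi+\rho u^2)dx$ is bounded. Hence $|\phi|\ls1$. With $\beta=e^{\phi/\lambda}$ we have
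\begin{equation}\label{J}
\lambda D_t(J/\beta)=\Pi J/\beta,\qquad \lambda D_t(\rho\beta)=-\Pi\rho\beta,
\end{equation}
and the remaining claims follow from $\Pi\ge0$.
\end{proof}

In particular $\min_x\theta\ls1$ at each time, so that $\|K\|_\infty\ls1+\|K_x\|$.

\begin{Lemma}\label{L2}
For every $s\in(0,1)$,
\[
\int_0^T\big(\|K\|_\infty+\|K_x\|+\|u_x\|^2+\|\w_x\|^2\big)^sdt+\int_0^T\|K_x/K\|^2dt\ls1 .
\]
\end{Lemma}

\begin{proof}
If $\varphi(\theta)\in(0,1]$ is nonincreasing, testing the temperature equation with it gives
\begin{equation}\label{mult}
\iint\Big(\varphi\,(u_x^2+|\w_x|^2+\nu|\jj|^2)+|\varphi'|\kappa\theta_x^2\Big)dxdt\ls1+\iint\varphi P^2dxdt .
\end{equation}
Let $\alpha=1-s$, $\Theta=1+\theta$ and $V(t)=\int\Theta^{-1-\alpha}\theta_x^2dx$. Then $\Theta^s\ls1+V$.

We use the mass coordinate $z=\int_0^y\rho_0\in[0,M_0]$. Let $\mathfrak M(z)$ be the maximal function of $1/\rho(\cdot,T)$, extended by zero. Since $\int dz/\rho=1$, the weak $L^1$ inequality gives $\int_0^{M_0}\mathfrak M^sdz\ls1$. Also $\int\Theta\,dz\le C_0$. So if $\Theta(z,t)\ge4C_0/M_0$, there is a point $z'$ with $|z'-z|\le2C_0/\Theta(z,t)$ and $\Theta(z',t)\le\Theta(z,t)/2$. As $J(\cdot,t)\ls J(\cdot,T)$, the Eulerian distance between these points is $\ls\mathfrak M(z)/\Theta(z,t)$. Therefore $\Theta^s\ls V\mathfrak M/\Theta$ at $(z,t)$.

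Let $\eta\in(0,1)$. If $\Theta<4C_0/M_0$, or $\rho\le\eta$, or $\Theta\ge\mathfrak M/\eta$, these bounds give $\rho\Theta^s\ls1+\eta V$. Otherwise $\rho\Theta^s\le\eta^{-2}\rho^2\mathfrak M^s$. Since $\int_0^T\rho^2\theta\,dt\ls1$ for each $z$ by Lemma \ref{L1},
\[
\iint\Theta^{-\alpha}P^2dxdt\ls\iint\theta\,\rho\Theta^sdzdt\ls\eta\int_0^TVdt+\eta^{-2}.
\]
Taking $\varphi=\Theta^{-\alpha}$ in \eqref{mult} and $\eta$ small, we get $\iint\Theta^{-\alpha}P^2dxdt\ls1$.

Now take $\varphi=K^{-\alpha}\ls\Theta^{-\alpha}$. This shows that
\[
V_1=1+\int\big(K^{-\alpha}(u_x^2+|\w_x|^2)+K^{-1-\alpha}K_x^2\big)dx
\]
is bounded in $L^1(0,T)$. We have $\|K\|_\infty\ls V_1^{1/s}$, and hence $\|K_x\|+\|u_x\|^2+\|\w_x\|^2\ls V_1^{1/s}$. Finally $\|K_x/K\|^2\le V_1$.
\end{proof}

\begin{Lemma}\label{L3}
For every $p\in[1,\infty)$, $\ \sup_t\|\bb\|_p+\int_0^T\|\bb\|_\infty^pdt\ls1$.
\end{Lemma}

\begin{proof}
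Let $\psi_0=\mu^{-1}\int_0^x\beta\rho\w\,dx'$ and $\psi=\psi_0-\int\psi_0\,dx$. Then $|\psi|\ls1$, and an integration by parts gives
\[
\mu\dot\psi_0=\beta\F-(\beta\F)(0,t)+\frac1\lambda\int_0^x\beta\rho\,(G\w-u\F)\,dx' .
\]
Since $\frac d{dt}\int\psi_0dx=\int(\dot\psi_0-u\psi_{0x})dx$, the boundary value cancels in $\dot\psi$, and
\[
|\dot\psi-\beta\F/\mu|\ls1+\|G\|+\|\F\|\ls a(t)+\|\bb\|_4^2 .
\]
Here $a=\|u_x\|+\|\w_x\|+\|K\|_\infty^{1/2}$ is bounded in $L^1(0,T)$. Thus $\vv=\beta\bb-\psi$ satisfies
\[
\dot\vv=\beta\E_x-\Big(\frac\Pi\lambda+\frac1\mu\Big)\beta\bb+O\big(a+\|\bb\|_4^2\big).
\]

Let $p\ge4$, $v=(|\vv|-1-2\sup|\psi|)_+$, $\Phi(\vv)=v^p$ and $U=v^{p/2}$. Then $v=0$ on $\partial\Omega$. Where $v>0$, the sizes of $\bb$ and $\vv$ are comparable and $\beta\bb\cdot\vv\ge|\vv|^2/2$. Using \eqref{J} and $\Pi\ge|\bb|^2/2$, we obtain
\[
\frac d{dt}\int\frac{v^p}\beta dx+c\int v^{p+2}dx\le-\int\nu\,\nabla^2\Phi(\vv_x,\jj)\,dx+C\big(a+\|\bb\|_4^2\big)\int v^{p-1}dx .
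\]
Where $v>0$ we have $\beta\jj=\vv_x+O(\rho(|u|+|\w|)|\vv|)$. The form $\nabla^2\Phi$ is nonnegative, has size $O(v^{p-2})$, and satisfies $\nabla^2\Phi(\vv_x,\vv_x)\ge cU_x^2$. So the first term on the right is at most
\[
-c\|\sqrt\nu U_x\|^2+C+C\|\sqrt\nu U\|_\infty^2 .
\]
Integrating $(\nu U^2)_x$ and using $|(\sqrt\nu)_x|\ls|K_x|/K$, we find
\[
\|\sqrt\nu U\|_\infty^2\ls\|U\|\,\|\sqrt\nu U_x\|+\|K_x/K\|^2\|U\|^2 .
\]
The term $\|\bb\|_4^2\int v^{p-1}dx\ls1+\|v\|_{p+2}^{p+1}$ is absorbed by the left side. Gronwall's inequality and Lemma \ref{L2} now give $\sup_t\|U\|^2+\int_0^T\|\nu U^2\|_\infty dt\ls1$. Since $\nu^{-1}\ls K^m$,
\[
\|\bb\|_\infty^p\ls1+\|K\|_\infty^m\|\nu U^2\|_\infty\ls\big(\|K\|_\infty^{1/2}+\|\nu U^2\|_\infty\big)^{2m+1}.
\]
As $p$ is arbitrary, the lemma follows.
\end{proof}

Put
\[
\D=\int\nu|\jj|^2dx,\qquad N=1+\|u_x\|^2+\|\w_x\|^2+\|P\|^2+\D+\|\bb\|_\infty^2 .
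\]

\begin{Lemma}\label{L4}
We have $1\ls J\ls1$ and
\[
\int_0^T\big(\|P\|_\infty^{4/3}+N+\|\jj\|^{2/(2m+1)}\big)dt\ls1 .
\]
\end{Lemma}

\begin{proof}
Let $\bar J=\sup J\ge1$. Since $\rho_0$ is Lipschitz, $\|(\rho_0\theta)_y\|_{L^2(dy)}\ls\bar J^{1/2}(1+\|K_x\|)$. Also $\int\rho_0\theta\,dy\ls1$. The Gagliardo--Nirenberg inequality gives
\[
\sup_y\rho_0\theta\ls\bar J^{1/3}(1+\|K_x\|)^{2/3}.
\]
By \eqref{J}, Gronwall's inequality and Lemmas \ref{L2} and \ref{L3},
\[
\bar J\ls1+\int_0^T\sup_y\rho_0\theta\,dt\ls\bar J^{1/3}.
\]
Hence $\bar J\ls1$, and $\|P\|_\infty^{4/3}\ls(1+\|K_x\|)^{8/9}$ is integrable. The bound for $N$ follows from \eqref{mult} with $\varphi=1$. Finally $\|\jj\|^2\ls\|K\|_\infty^m\D\le(\|K\|_\infty^{1/2}+\D)^{2m+1}$.
\end{proof}

From now on the $L^p$ and $H^1$ norms in $x$ and in $y$ are equivalent. We introduce the finite quantity
\[
\Z=2+\sup_{t\le T}\big(\|K_x\|+\|\jj\|\big)+\int_0^T\big(\|\jj_x\|^2+\|\E_x\|^2+\|\sqrt\rho\dot\theta\|^2\big)dt,
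\]
and we write
\[
A\la B\quad\text{if}\quad A\le C_\delta\Z^\delta B\ \text{ for every }\delta>0 .
\]
Note that $\ln\Z\la1$, and that $A\la A^{1-c}$ with a fixed $c>0$ implies $A\la1$. Our aim is to prove $\Z\la1$. Let $\mathcal E(t)=|\E(0,t)|+|\E(1,t)|$.

\begin{Lemma}\label{L5}
We have
\begin{gather*}
\int_0^T(1+\|\bb\|_\infty)\big(\|K_x\|+\|G\|_{H^1}\big)dt+\|u_x\|_{L^{4/3}L^\infty}\la1,\\
\int_0^T\|\F\|_{H^1}dt\la1+\int_0^T\mathcal E\,dt .
\end{gather*}
\end{Lemma}

\begin{proof}
The term with $K_x$ is handled by $\|K_x\|\le\Z^\delta\|K_x\|^{1-\delta}$ and Lemmas \ref{L2} and \ref{L3}. The functions $H=G$ and $H=\F$ solve
\begin{equation}\label{flux}
J\dot H+u_yH-a\,(H_y/\rho_0)_y=Jh,\qquad H_y|_{\partial\Omega}=0,
\end{equation}
with $(a,h)=(\lambda,h_1)$ and $(\mu,h_2)$ respectively, where
\[
h_2=\E_x+\w_x,\qquad h_1=-R\rho\dot\theta-\bb\cdot h_2+\tfrac12u_x|\bb|^2 .
\]
Let $\|h\|_*=\sup\{|\int h\chi\,dx|:\|\chi\|_{H^1}\le1\}$. Using \eqref{sys}, integration by parts and $\|\bb\|_\infty\le\Z$, we find
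\begin{equation}\label{h}
\begin{gathered}
\|h_1\|_*\ls\|K_x\|+N,\qquad \|h_2\|_*\ls N+\mathcal E,\\
\|h_1\|_{L^2L^2}+\|h_2\|_{L^2L^2}\ls\Z^2 .
\end{gathered}
\end{equation}

Let $\mathcal U(t,s)$ be the solution operator of \eqref{flux} with $h=0$. Testing with $H$ and with $\dot H$ gives, for $Q=\int H_y^2/\rho_0\,dy\gtrsim\|H_y\|^2$,
\[
\frac d{dt}\int JH^2dy+aQ\ls N\|H\|^2,\qquad Q'\ls N(\|H\|^2+Q).
\]
Hence $\|\mathcal U(t,s)h\|_{H^1}\ls(t-s)^{-1/2}\|h\|$. The adjoint equation is $J\dot H+a(H_y/\rho_0)_y=0$, and it satisfies the same estimates backward in time. So $\|\mathcal U(t,s)h\|\ls(t-s)^{-1/2}\|h\|_*$, and by composition $\|\mathcal U(t,s)h\|_{H^1}\ls(t-s)^{-1}\|h\|_*$. For $0<\delta<1$ it follows that
\[
\|\mathcal U(t,s)h\|_{H^1}\ls(t-s)^{-1+\delta/2}\|h\|_*^{1-\delta}\|h\|^\delta .
\]
Duhamel's formula and the inequalities of Young and H\"older now give
\[
\|H\|_{L^{1+\delta/2}(0,T;H^1)}\le C_\delta+C_\delta\Z^{2\delta}\Big(\int_0^T\|h\|_*^{\frac{1-\delta}{1-\delta/2}}dt\Big)^{1-\delta/2}.
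\]
The exponent of $\|h\|_*$ is less than one. The claims about $G$ and $\F$ therefore follow from \eqref{h} and Lemmas \ref{L2}--\ref{L4}. The bound for $u_x=(G+\Pi)/\lambda$ follows from $\|G\|_\infty^{4/3}\ls\|G\|^2+\|G\|_{H^1}$.
\end{proof}

We turn to the current, which satisfies
\begin{equation}\label{jeq}
\jj_t+(u\jj)_x=\E_{xx}+\f_x,\qquad (\E_x+\w_x)|_{\partial\Omega}=0 .
\end{equation}
Let $\chi\ge0$ be Lipschitz. Multiply \eqref{jeq} by $\chi\E/(|\E|^2+\eta^2)^{1/2}$, integrate by parts, discard the nonpositive term quadratic in $\E_x$, and let $\eta\to0$. Since $\E$ and $\jj$ have the same direction, we get Kato's inequality in the form
\begin{equation}\label{kato}
\frac d{dt}\int\chi|\jj|dx\le\int\big(\dot\chi|\jj|-\chi_x|\E|_x+\chi|\f_x|\big)dx+\big(\chi(0,t)+\chi(1,t)\big)\|\w_x\|_\infty .
\end{equation}
Define
\[
g=|\f_x|+\|u_x\|_\infty|\jj|,\qquad W=\|g\|_1+\|\w_x\|_\infty,\qquad \Lambda_p=1+\sup_{t\le T}\|\jj\|_p .
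\]

\begin{Lemma}\label{L6}
There is $c\in(0,1)$ such that
\[
\Lambda_1+\int_0^TW\,dt\la1,\qquad \sup_t\|J_y\|+\int_0^T\|g\|\,dt\la\Lambda_2^{1-c}.
\]
\end{Lemma}

\begin{proof}
Let $p\in\{1,2\}$. By Lemma \ref{L4}, $\|\jj\|_{L^4L^p}\ls\Lambda_p^{1-c}$ with $c=1/(4m+2)$. The function $\zeta=\lambda(\ln J)_y-\rho_0u$ satisfies $\dot\zeta=\Pi_y$, that is,
\[
\dot\zeta+\frac P\lambda\zeta=\frac{R(\rho_0\theta)_y}J-\frac P\lambda\rho_0u+\bb\cdot\bb_y .
\]
As $P\ge0$, this gives
\[
\sup_t\|J_y\|_p\ls1+\int_0^T\big(\|K_x\|+\|\bb\|_\infty\|\jj\|_p\big)dt\la\Lambda_p^{1-c}.
\]
From $\lambda u_{xx}=G_x+\Pi_x$ and $\mu\w_{xx}=\F_x-\jj$ we get
\begin{align}\label{g}
\|g\|_p\ls{}&\|\F_x\|+\|\bb\|_\infty\big(1+\|G_x\|+\|K_x\|+\|P\|_\infty\|J_y\|_p\big)\nonumber\\
&+\big(1+\|u_x\|_\infty+\|\bb\|_\infty^2\big)\|\jj\|_p .
\end{align}
By Lemma \ref{L5}, therefore,
\begin{equation}\label{g2}
\int_0^T\big(\|g\|_p+\|\w_x\|_\infty\big)dt\la\Lambda_p^{1-c}+\int_0^T\mathcal E\,dt .
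\end{equation}

Let $A=1+\int_0^TWdt$. The choice $\chi=1$ in \eqref{kato} gives $\Lambda_1\ls A$. Next take $\chi=(s-x)_+^2/(2s)$ with $0<s\le1$. Then $\chi\le s$, $|\dot\chi|\le s\|u_x\|_\infty$, and
\[
-\int\chi_x|\E|_xdx=-|\E(0,t)|+\frac1s\int_0^s|\E|dx .
\]
Hence $\int_0^T|\E(0,t)|dt\ls sA+s^{-1/2}$, and the same holds at $x=1$. With $s=A^{-2/3}$ we get $\int_0^T\mathcal E\,dt\ls A^{1/3}$. Now \eqref{g2} with $p=1$ reads $A\la A^{1-c}+A^{1/3}$, so $A\la1$. The case $p=2$ completes the proof.
\end{proof}

The next three lemmas are the core of the argument. We extend $\rho,\theta,\jj,S,g$ evenly and $u$ oddly to functions of period $2$ on $\mathbb R$. By \eqref{a6}, the continuity and temperature equations hold on $\mathbb R$. Fix a particle path $\hat x(t)=X(y_0,t)$, $y_0\in[0,1]$. Let $\hat K(t)$ and $\hat\nu(t)$ be the values of $K$ and $\nu$ on it, and put
\[
\xi=x-\hat x(t),\qquad B_r=\{x:|\xi|\le r\}.
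\]
Note that $|\dot\xi|\le\|u_x\|_\infty|\xi|$. No constant below depends on $y_0$.

\begin{Lemma}\label{L7}
Let $I=[t_1,t_2]\subset[0,T]$ satisfy $\int_I\|u_x\|_\infty dt\le1$, and let $0<r\le L$. Denote by $\bar\rho$ and $\bar\nu$ the suprema of $\rho$ and $\nu-\nu(\infty)$ on the tube $\mathcal T=\{t\in I,\ |\xi|\le7L\}$. Then
\begin{equation}\label{oa}
\int_I\osc_{B_r}\nu\,dt\ls\Big(\frac rL\Big)^{1/3}\Big(\int_I\hat\nu\,dt+\bar\rho\,\bar\nu L^2\Big),
\end{equation}
and for every $\eta>0$,
\begin{equation}\label{ob}
\int_I\osc_{B_L}\nu\,dt\le\eta L^2+C_\eta\Big(\int_I\hat\nu\,dt+|I|^{1/4}L^2\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that a function $\bar K(x,t)$ satisfies $\bar K_{xx}\ge0$ and $\bar\rho D_t\bar K\le\kappa_0\bar K_{xx}$ in a part of $\mathcal T$. Put
\[
V=(\bar K-K)_+,\qquad \mathcal B=\int_\theta^\infty(\bar K-K(s))_+ds .
\]
Then $\partial\mathcal B/\partial\theta=-V$ and $0\le\partial\mathcal B/\partial\bar K\le V/\kappa_0$. In that part of $\mathcal T$, the temperature equation and $S\ge-P^2/(4\lambda)$ give
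\begin{equation}\label{B}
\rho\dot{\mathcal B}+V_x^2\le(VV_x)_x+C\bar\rho\bar K^2\|P\|_\infty .
\end{equation}
Recall that $\int_I\|P\|_\infty dt\ls|I|^{1/4}$. For $k\ge1$ let $\tau(k)=|\{t\in I:\hat K(t)<k\}|$. By \eqref{n},
\begin{equation}\label{layer}
\int_1^\infty\tau(Mk)|n'(k)|dk\le\int_In(\hat K/M)dt\le M^m\int_I\hat\nu\,dt\qquad(M\ge1).
\end{equation}

\emph{Step 1: the size of the cold set.} Let $a(t)=\exp\int_{t_1}^t\|u_x\|_\infty ds\in[1,3]$. Along particle paths $a|\xi|$ is nondecreasing and $|\xi|/a$ is nonincreasing. For $\alpha\ge1$ take the travelling front
\[
\bar K=2k\big(e^{\alpha(d(t)-a|\xi|/L)}-1\big),\qquad d(t)=\min\Big\{7,\frac{\alpha\kappa_0(t-t_1)}{\bar\rho L^2}\Big\}.
\]
It has the required properties for $\xi\ne0$, and $|\bar K|\le Mk$ with $M=2e^{7\alpha}$. Both $V$ and $\mathcal B$ vanish for $t=t_1$ and for $|\xi|\ge7L$. Multiply \eqref{B} by $|\xi|/a$ and integrate over $\mathcal T$. Since $\int|\xi|(VV_x)_xdx=V(\hat x,t)^2$, we obtain
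\[
\int_I\!\int|\xi|V_x^2dxdt\ls M^2k^2\big(\tau(Mk)+\bar\rho|I|^{1/4}L^2\big).
\]
Moreover $V^2\le\ln(7L/|\xi|)\int|\xi|V_x^2dx$ in $\mathcal T$, so $\int V^2dx\ls L\int|\xi|V_x^2dx$. For $t\ge t_1+7\bar\rho L^2/(\alpha\kappa_0)$ we have $V\ge k$ on $\{K<k\}\cap B_{2L}$. Hence
\begin{equation}\label{cold}
\int_I|\{K<k\}\cap B_{2L}|\,dt\le\frac{C\bar\rho L^3}\alpha+C_\alpha L\big(\tau(Mk)+\bar\rho|I|^{1/4}L^2\big).
\end{equation}

\emph{Step 2: the gradient on the cold set.} Now take $\bar K=k$, so that $\mathcal B\le k^2/\kappa_0$. Multiply \eqref{B} by $\chi(\xi/L)^2$, where $\chi$ is a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The material derivative of this weight is $O(\|u_x\|_\infty)$. Using \eqref{cold} with $\alpha=1$, we get
\begin{align}\label{grad}
\frac1{k^2}\int_I\!\int_{B_L\cap\{K<k\}}K_x^2dxdt&\ls\frac1{L^2}\int_I|\{K<k\}\cap B_{2L}|\,dt+\bar\rho L\nonumber\\
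&\ls\frac{\tau(Ck)+\bar\rho L^2}L .
\end{align}

\emph{Step 3: proof of \eqref{oa}.} At a fixed time let $K_-$ and $K_+$ be the minimum and maximum of $K$ on $B_r$. Let $o_k=k^{-1}\osc_{B_r}\min\{K,k\}$ and $\sigma=(r/L)^{1/3}/(2m)$. If $(1+\sigma)K_-<k<K_+$, then $o_k\ge\sigma/2$. By \eqref{n},
\[
\osc_{B_r}\nu=\int_{K_-}^{K_+}|n'|dk\le m\sigma\big(\hat\nu+\osc_{B_r}\nu\big)+\frac4{\sigma^2}\int_1^\infty o_k^2|n'(k)|dk,
\]
and $m\sigma\le1/2$. By \eqref{grad}, $\int_Io_k^2dt\ls(r/L)(\tau(Ck)+\bar\rho L^2)$. Only the levels $k>\min_{\mathcal T}K$ contribute, and the integral of $|n'|$ over them is $\bar\nu$. Together with \eqref{layer}, this proves \eqref{oa}.

\emph{Step 4: proof of \eqref{ob}.} If $\min_{B_L}K<k$, then $(2k-K)_+$ exceeds $k$ somewhere on $B_L$. For any $\sigma\in(0,1)$, Sobolev's inequality then gives
\[
1\ls\frac{|\{K<2k\}\cap B_L|}{\sigma L}+\frac{\sigma L}{k^2}\int_{B_L\cap\{K<2k\}}K_x^2dx .
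\]
The oscillation of $\nu$ on $B_L$ is at most the integral of $|n'|$ over these $k$. By \eqref{layer}--\eqref{grad},
\[
\int_I\osc_{B_L}\nu\,dt\le C\Big(\frac1{\alpha\sigma}+\sigma\Big)L^2+C_{\alpha,\sigma}\Big(\int_I\hat\nu\,dt+|I|^{1/4}L^2\Big).
\]
Choose first $\sigma$ small and then $\alpha$ large.
\end{proof}

Fix also $t_0\le T$, and define
\[
\ell(t)=\Big(\int_t^{t_0}\hat\nu\,ds\Big)^{1/2},\qquad I(r)=\{t\in[0,t_0]:\ell(t)\le r\}.
\]
Since $\hat\nu^{-1/(2m)}\ls\|K\|_\infty^{1/2}$ is integrable, H\"older's inequality gives
\begin{equation}\label{short}
|I(r)|\ls r^{2/(2m+1)}.
\end{equation}
We call a dyadic number $r_1\le1$ \emph{admissible} if $\int_{I(r_1)}\|u_x\|_\infty dt\le1$. Put
\[
\omega_A(r)=\frac1{r^2}\int_{I(r)}\osc_{B_{Ar}}\nu\,dt,\qquad \omega(r)=\sum_{A=1,2,4,\dots}A^{-3}\omega_A(r).
\]

\begin{Lemma}\label{L8}
For every $\delta>0$ there is $C_\delta$, independent of $y_0$, $t_0$ and the admissible number $r_1$, such that
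\[
\sum_{r\le r_1,\ r\ \mathrm{dyadic}}\omega(r)\le\delta\ln\Z+C_\delta .
\]
\end{Lemma}

\begin{proof}
By \eqref{oa} with both radii equal to $Ar$, we have $\omega_A(r)\ls A^2$. Also $|n'|\le mn$ and $\|K_x\|\le\Z$, so
\[
\osc_{B_{Ar}}\nu\ls\Z(Ar)^{1/2}\big(\hat\nu+\osc_{B_{Ar}}\nu\big),\qquad \omega_A(r)\ls\Z A^{5/2}r^{1/2}.
\]
Thus $\omega(r)\ls\min\{1,\Z r^{1/2}\}$. The scales $r<\Z^{-2}$ contribute $O(1)$ to the sum, and $O(\ln\Z)$ scales remain. The series defining $\omega$ converges uniformly, so it suffices to prove the following.

\emph{Claim. Given $A\ge1$ and $\eta>0$, at most $C(A,\eta)$ dyadic numbers $r\le r_1$ satisfy $\omega_A(r)>\eta$.}

In the rest of the proof constants may depend on $A$ and $\eta$. We may assume that $r$ is smaller than such a constant, since this discards a bounded number of scales.

\emph{Step 1: rarefied or hot tubes.} By \eqref{oa} with $I=I(r)$ and $L=A_1r$, we can fix $A_1\ge A$ such that $\omega_A(r)\le\eta$ whenever $\bar\rho\,\bar\nu\le A_1^{-2}$. This has two consequences. First, there is a constant $\theta_*>0$ such that $\omega_A(r)\le\eta$ if $\theta\ge\theta_*$ on the tube $\mathcal T$. Second, since $\bar\rho\ls\rho_0(y_0)+A_1r$, there is a constant $\rho_*>0$ such that the claim holds if $\rho_0(y_0)\le\rho_*$.

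\emph{Step 2: selection of scales.} Suppose $\rho_0(y_0)>\rho_*$, and use the mass coordinate $z=\int_{y_0}^y\rho_0$. In a fixed neighborhood of $z=0$ the density is bounded above and below. In the variables $(z,t)$ we have $\theta_t\ge(\rho\kappa\theta_z)_z-C\theta^2$. Hence, for a suitable constant $C_*$,
\[
\vartheta=\min\{\theta,\theta_*+1\}-C_*(t_0-t)
\]
is a bounded supersolution of $\vartheta_t=(a\vartheta_z)_z$ there. The coefficient $a=\rho\,\kappa(\min\{\theta,\theta_*+1\})$ lies between two positive constants.

Let $\varpi=4/\nu(\theta_*+1)$. Fix a dyadic $B\ge2$ so large that $\mathcal T\subset\{|z|\le Br/2\}$, that $B^2-1\ge2\varpi\nu(0)$, and that for small $r$
\begin{equation}\label{late}
\int_{I(2r/B)}\osc_{B_{Ar}}\nu\,dt\le\frac\eta2r^2 .
\end{equation}
The last requirement can be met by \eqref{ob} and \eqref{short}.

Let $\underline\vartheta(r)$ be the minimum of $\vartheta$ on $Q(r)=\{|z|\le r\}\times I(r)$. This is a bounded nonincreasing function of $r$. So, for a constant $\eta_1\in(0,1)$ to be chosen, all but a bounded number of dyadic $r$ satisfy
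\begin{equation}\label{drop}
\underline\vartheta(r/B)-\underline\vartheta(Br)\le\eta_1 .
\end{equation}
If $\ell(0)\le2r/B$, then \eqref{late} already gives $\omega_A(r)\le\eta$. Only a bounded number of scales satisfy $2r/B<\ell(0)\le Br$. If $\underline\vartheta(Br)\ge\theta_*$, Step 1 applies. It remains to prove $\omega_A(r)\le\eta$ when \eqref{drop} holds, $\ell(0)>Br$ and $\underline\vartheta(Br)<\theta_*$.

\emph{Step 3: the remaining scales.} The supersolution $v=\vartheta-\underline\vartheta(Br)$ is nonnegative on $Q(Br)$, and $v(z_1,t_1)\le\eta_1$ at some point $(z_1,t_1)\in Q(r/B)$. Since $\hat\nu\le\nu(0)$, the interval $I(Br)$ contains $[t_1-2\varpi r^2,t_1]$. Let
\[
I'=\Big[t_1-\varpi r^2,\ t_1-\frac{3r^2}{B^2\nu(0)}\Big],\qquad |I'|\ge\tfrac34\varpi r^2 .
\]
We have
\[
\int_{I'}\!\int_{|z|<3Br/4}v\,dzdt\ls\eta_1r^3,\qquad \int_{I'}\!\int_{|z|<Br/2}v_z^2dzdt\ls r .
\]
The first bound is Lemma \ref{aux}(ii) after scaling. The second follows by testing with $(\sup v-v)\chi^2$, where $\chi$ is a cutoff in $z$. By interpolation, $\bar v(t)=\max_{|z|\le Br/2}v$ satisfies
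\begin{equation}\label{vbar}
\int_{I'}\bar v^2dt\ls\eta_1^{1/2}r^2 .
\end{equation}

For small $r$ we have $C_*|I(Br)|\le1/2$. At times $t\in I'$ with $\bar v\le1/2$, it follows that $\theta<\theta_*+1$ for $|z|\le Br/2$. At these times $\hat\nu\ge\nu(\theta_*+1)$ and $\osc_{B_{Ar}}\nu\ls\bar v$. The latter bound is trivial at the other times of $I'$.

If $\eta_1$ is small, \eqref{vbar} shows that the other times have measure at most $\varpi r^2/4$. Then $\int_{I'}\hat\nu\,dt\ge2r^2$, so $I(r)$ begins after the left endpoint of $I'$. If $t\in I(r)\setminus I(2r/B)$, then $\int_t^{t_1}\hat\nu\,ds\ge3r^2/B^2$, so $t$ does not exceed the right endpoint of $I'$. Therefore $I(r)\subset I'\cup I(2r/B)$. By \eqref{late} and \eqref{vbar}, $\omega_A(r)\le\eta/2+C\eta_1^{1/4}$. Choosing $\eta_1$ small proves the claim.
\end{proof}

Let $j^r(x,t)$ be the mean of $|\jj(\cdot,t)|$ over $[x-r,x+r]$, and let $j^0=|\jj|$. Define a measure on $\mathbb R$ and its truncated maximal function by
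\[
\g_t=g(\cdot,t)\,dx+\|\w_x(t)\|_\infty\sum_{i\in\mathbb Z}\boldsymbol\delta_i,\qquad
\M_r\g_t(x)=\sup_{s>r}\frac{\g_t([x-s,x+s])}{2s},
\]
where $\boldsymbol\delta_i$ is the unit mass at $i$.

\begin{Lemma}\label{L9}
Uniformly in $y_0$, $t_0$ and $r$, where $r$ is dyadic or zero,
\begin{equation}\label{point}
j^r(\hat x(t_0),t_0)\la1+\int_0^{t_0}\M_{\max\{r,\ell(t)\}}\g_t(\hat x(t))\,dt .
\end{equation}
\end{Lemma}

\begin{proof}
By continuity of $\jj$ we may assume $r>0$. Denote the integral in \eqref{point} by $\Phi$. Given $\delta>0$, Lemma \ref{L5} and \eqref{short} provide an admissible $r_1\ge c_\delta\Z^{-\delta}$. For dyadic $s$ put
\[
a(s)=\sup\{j^{s'}(\hat x(t),t):\ s'\ge s\ \text{dyadic},\ t\in I(s')\}.
\]
Then $a(s)\le2a(2s)$, and $a(s)\ls\Lambda_1/r_1$ for $s\ge r_1$. So we may assume $r\le r_1$.

Let $r\le s\le r_1$ and $t'\in I(s)$. For $t\le t'$ define
\[
\chi=\frac1\varrho\exp\Big(-\frac{\xi^2}{4\varrho^2}\Big),\qquad \varrho(t)^2=s^2+\int_t^{t'}\hat\nu .
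\]
Then $\dot\chi=-\hat\nu\chi_{xx}+\dot\xi\chi_x$ and $\max\{s,\ell\}\le\varrho\le2\max\{s,\ell\}$. Apply \eqref{kato} on each interval $(i,i+1)$, sum over $i\in\mathbb Z$, and integrate from the left endpoint of $I(r_1)$ to $t'$. Both $\chi$ and $|\xi\chi_x|$ are bounded by $C\varrho^{-1}e^{-\xi^2/(8\varrho^2)}$, whose integral against $\g_t$ is $\ls\M_\varrho\g_t(\hat x)$. Thus
\[
j^s(\hat x(t'),t')\ls\frac{\Lambda_1}{r_1}+\Phi+\int_{I(r_1)\cap[0,t']}\int_{\mathbb R}|\nu-\hat\nu|\,|\chi_{xx}|\,|\jj|\,dxdt .
\]

Let $s'\in[s,r_1]$ be dyadic. The times with $s'/2<\max\{s,\ell(t)\}\le s'$ belong to $I(s')$. At such a time the inner integral is at most
\[
\frac{C\,a(s')}{(s')^2}\sum_{A=1,2,4,\dots}Ae^{-cA^2}\osc_{B_{As'}}\nu .
\]
These times therefore contribute at most $C\omega(s')a(2s')$. The resulting bound is nonincreasing in $s$, so
\[
a(s)\le C\Big(\frac{\Lambda_1}{r_1}+\Phi\Big)+C\sum_{s\le s'\le r_1}\omega(s')\,a(2s'),\qquad r\le s\le r_1 .
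\]
The discrete Gronwall inequality and Lemma \ref{L8} give
\[
a(r)\ls\Big(\frac{\Lambda_1}{r_1}+\Phi\Big)\prod_{r\le s\le r_1}\big(1+C\omega(s)\big)\le C_\delta\Z^{C\delta}(\Lambda_1+\Phi),
\]
with $C$ independent of $\delta$. Since $\Lambda_1\la1$, this proves \eqref{point}.
\end{proof}

We now apply \eqref{point} in successively stronger norms.

\begin{Lemma}\label{L10}
We have
\[
\sup_t\big(\|u_x\|+\|\w_x\|+\|P\|\big)+\int_0^T\big(\|G_x\|^2+\|\F_x\|^2+\|K_x\|^2\big)dt\la1 .
\]
Consequently $\|K\|_{L^2L^\infty}+\|u_x\|_{L^2L^\infty}+\|\w_x\|_{L^4L^\infty}\la1$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{D2}
\int_0^T(\D^2+\mathcal E^2)\,dt\la1 .
\end{equation}
Take a dyadic $r\in(\Z^{-2}/2,\Z^{-2}]$. The error $e=(|\jj|-j^r)_+$ satisfies $\|e\|_\infty^2\ls r\|\jj_x\|^2$ and $\|e\|\ls\min\{\|\jj\|,r\|\jj_x\|\}$. Hence $\int_0^T(\|e\|_\infty^2+\|e\|^4)dt\ls1$, and we may replace $|\jj|$ by $j^r$ in \eqref{D2}.

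The integrand of \eqref{point} is
\[
\ls\min\big\{\M_r\g_t(\hat x(t)),\ W(t)/\max\{r,\ell\}\big\}.
\]
For fixed $y_0$ and $t$, regard $\ell$ as a function of $t_0$. Then $\hat\nu(t_0)dt_0=2\ell\,d\ell$ and $\ell\ls1$. Minkowski's inequality gives, along the path $\hat x$,
\begin{align*}
\Big(\int_0^T\hat\nu\,(j^r)^2dt_0\Big)^{1/2}&\la1+|\ln r|^{1/2}\int_0^TWdt\la1,\\
\Big(\int_0^T\hat\nu\,(j^r)^4dt_0\Big)^{1/4}&\la1+\int_0^T\big(W(t)\,\M_r\g_t(\hat x(t))\big)^{1/2}dt .
\end{align*}
The first line, with $y_0=0$ and $y_0=1$, bounds $\mathcal E$. Summing over dyadic radii shows that $\int_0^1\M_r\g_t\,dx\ls|\ln r|W(t)$. So the right side of the second line is $\la1$ in $L^2(dy_0)$. By Minkowski's inequality again,
\[
\Big\|\int\nu\,(j^r)^2dx\Big\|_{L^2(0,T)}\ls\int_0^1\Big(\int_0^T\hat\nu\,(j^r)^4dt_0\Big)^{1/2}dy_0\la1 .
\]
This proves \eqref{D2}.

Let $\mathcal H(\theta)=\int_0^\theta K(s)ds\ge\kappa_0\theta^2/2$. Testing the temperature equation with $K$ gives
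\[
\frac d{dt}\int\rho\mathcal H\,dx+\|K_x\|^2\ls N(1+\|K_x\|).
\]
Put $Y=1+\|G\|^2+\|\F\|^2+C_1\int\rho\mathcal H\,dx$ with $C_1$ large. Then $\|u_x\|^2+\|\w_x\|^2+\|P\|^2\ls Y$. Testing \eqref{flux} with $H$ and using \eqref{h}, we get
\begin{align*}
Y'+c\big(\|G_x\|^2+\|\F_x\|^2+\|K_x\|^2\big)&\ls NY+N^2+\mathcal E^2\\
&\ls NY+\D^2+\|\bb\|_\infty^4+\mathcal E^2 .
\end{align*}
Since $\int_0^TNdt\ls1$, Gronwall's inequality gives the first assertion. The second follows from Sobolev's inequality and Lemma \ref{L3}.
\end{proof}

\begin{Lemma}\label{L11}
$\|K\|_{L^{4m}L^\infty}+\sup_t\|\jj\|_\infty\la1$.
\end{Lemma}

\begin{proof}
Let $k_*=1+\|K\|_{L^{4m}L^\infty}$. On at least half of any time interval of length $\tau$ we have $\|K\|_\infty\le k_*(2/\tau)^{1/(4m)}$. Hence, by \eqref{n},
\begin{equation}\label{ell}
\ell(t)\gtrsim n(k_*)^{1/2}(t_0-t)^{5/8}.
\end{equation}
The point masses contribute $\ls\|\w_x\|_\infty/(\ell+\operatorname{dist}(x,\mathbb Z))$ to $\M_\ell\g_t(x)$. Take the $L^2(dy_0)$ norm of \eqref{point} with $r=0$. The maximal theorem and \eqref{ell} give
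\[
\|\jj(t_0)\|\la1+\int_0^{t_0}\Big(\|g\|+n(k_*)^{-1/4}(t_0-t)^{-5/16}\|\w_x\|_\infty\Big)dt .
\]
By Lemmas \ref{L6} and \ref{L10}, $\Lambda_2\la\Lambda_2^{1-c}+n(k_*)^{-1/4}$. Thus $\Lambda_2\la n(k_*)^{-1/4}$.

Fix a constant $k_0$ larger than $\max K(\theta_0)$ and $\sup_t\min_xK$. For $k\ge k_0$, the function $v=(K-k)_+$ vanishes initially and has a zero at each time. Testing the temperature equation with $v^{4m-1}$ yields
\[
\int_0^T\|v\|_\infty^{4m}dt\le\int_0^T\|(v^{2m})_x\|^2dt\ls\int_0^T\|v\|_\infty^{4m-1}\int_{\{K>k\}}|S|\,dxdt .
\]
The resistivity is at most $n(k)$ on $\{K>k\}$. By Lemma \ref{L10}, therefore, $\|v\|_{L^{4m}L^\infty}\la1+n(k)\Lambda_2^2$. Choose $k=\max\{k_0,k_*/(2T_0)\}$. Then $n(k)\ls n(k_*)$, so $n(k)\Lambda_2^2\la n(k_*)^{1/2}\ls1$. From $k_*\le1+T_0k+\|v\|_{L^{4m}L^\infty}$ we conclude that $k_*\la1$. It follows that $n(k_*)^{-1}\la1$ and $\Lambda_2\la1$.

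Now \eqref{g} and Lemmas \ref{L3}, \ref{L6} and \ref{L10} give $\|g\|_{L^{3/2}L^2}\la1$. Since $\M_\ell\g_t\ls\ell^{-1/2}\|g\|+\ell^{-1}\|\w_x\|_\infty$, a last use of \eqref{point} and \eqref{ell} gives
\[
\|\jj(t_0)\|_\infty\la1+\int_0^{t_0}\Big((t_0-t)^{-5/16}\|g\|+(t_0-t)^{-5/8}\|\w_x\|_\infty\Big)dt\la1,
\]
because the two kernels belong to $L^3$ and $L^{4/3}$ respectively.
\end{proof}

\begin{Lemma}\label{L12}
We have $\Z\ls1$. In particular, every quantity shown above to be $\la1$ is bounded. Moreover
\[
\sup_t\big(\|\sqrt\rho\dot u\|+\|\sqrt\rho\dot\w\|\big)+\int_0^T\big(\|\dot u_x\|^2+\|\dot\w_x\|^2\big)dt\ls1 .
\]
\end{Lemma}

\begin{proof}
Multiplying \eqref{jeq} by $\jj$, we find
\[
\frac12\frac d{dt}\|\jj\|^2+\int\nu|\jj_x|^2dx=-\int\jj_x\cdot(\nu_x\jj+\f)\,dx-\frac12\int u_x|\jj|^2dx .
\]
Since $|\nu_x|\le m\nu|K_x|$ and $\nu^{-1}\ls K^m$, Lemmas \ref{L10} and \ref{L11} give
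\begin{equation}\label{jx}
\iint\big(\nu|\jj_x|^2+\nu^{-1}|\E_x|^2+\nu^{-1}|\dot\bb|^2\big)dxdt\la1 .
\end{equation}

Let $B=1+\sup_t\|K_x\|+\|\sqrt\rho\dot\theta\|_{L^2L^2}$. Then $\|h_2\|_{L^2L^2}\la1$ and $\|h_1\|_{L^2L^2}\la B$. Differentiating $\rho_0\dot u=G_y$ in time and testing with $\dot u$, we get
\[
\frac12\frac d{dt}\|\sqrt\rho\dot u\|^2+\lambda\|\dot u_x\|^2=\int(u_xG-h_1)\dot u_xdx .
\]
The same identity holds with $(\w,\mu,\F,h_2)$ in place of $(u,\lambda,G,h_1)$. Therefore
\begin{equation}\label{udot}
\sup_t\big(\|\sqrt\rho\dot u\|+\|\sqrt\rho\dot\w\|\big)+\|\dot u_x\|_{L^2L^2}+\|\dot\w_x\|_{L^2L^2}\la B .
\end{equation}
We have $D_t(u_x)=\dot u_x-u_x^2$, $D_t(\w_x)=\dot\w_x-u_x\w_x$ and $\dot P=R\rho\dot\theta-Pu_x$. With Lemma \ref{L10}, these give
\begin{equation}\label{S1}
\|\dot S_1+u_xS_1\|_{L^2L^1}\la B .
\end{equation}

Put $\mathcal N=\int_0^Kn(k)dk\ls K$. Test the temperature equation with $\dot K$, and use $D_t\jj=\dot\bb_x-u_x\jj$ and $\dot\bb|_{\partial\Omega}=0$. This gives
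\begin{align*}
&\int\rho\kappa\dot\theta^2dx+\frac d{dt}\int\Big(\frac12K_x^2-S_1K-\mathcal N|\jj|^2\Big)dx\\
&\quad=\int\Big(-\frac12u_xK_x^2-(\dot S_1+u_xS_1)K+2(\nu K_x\jj+\mathcal N\jj_x)\cdot\dot\bb+\mathcal Nu_x|\jj|^2\Big)dx .
\end{align*}
Since $\sup K\ls B$, we have $\int(|S_1|K+\mathcal N|\jj|^2)dx\la B$. The time integral of each term on the right is also $\la B$. For the first term, use
\[
\iint|u_x|K_x^2dxdt\le B\,\|u_x\|_{L^2L^\infty}\|K_x\|_{L^2L^2}.
\]
For the second, use \eqref{S1} and $\|K\|_{L^2L^\infty}\la1$. For the others, use Lemma \ref{L11}, \eqref{jx} and $|\jj_x||\dot\bb|\le\nu|\jj_x|^2+\nu^{-1}|\dot\bb|^2$.

Hence $B^2\la B$, so $B\la1$ and $\sup\nu^{-1}\la1$. Together with \eqref{jx} and Lemma \ref{L11}, this shows $\Z\la1$. Taking $\delta=1/2$ gives $\Z\ls1$. The last assertion is \eqref{udot}.
\end{proof}

\begin{Lemma}\label{L13}
All the norms in \eqref{class} are $\ls1$.
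\end{Lemma}

\begin{proof}
By Lemma \ref{L12} and \eqref{sys}, the functions $\theta$, $\jj$, $u_x$ and $\w_x$ are bounded. Let $Q=\dot K=\kappa\dot\theta$. By Lemma \ref{aux}(i), $\|Q\|_\infty\ls\|Q_x\|+\|\sqrt\rho\dot\theta\|$. Differentiate $\rho_0\dot\theta=(K_y/J)_y+JS$ in time and test with $Q$:
\begin{align*}
\frac12\frac d{dt}\int\rho\kappa\dot\theta^2dx+\|Q_x\|^2={}&\int\Big(\frac12\rho\kappa'\dot\theta^3+u_xK_xQ_x+(\dot S_1+u_xS_1-\nu u_x|\jj|^2)Q\Big)dx\\
&+\int\nu'\kappa\dot\theta^2|\jj|^2dx-2\int(Q\E)_x\cdot\dot\bb\,dx .
\end{align*}
The term containing $\nu'$ is nonpositive, and $\|\E_x\|\ls1+\|\dot\bb\|$. With $Y=1+\|\sqrt\rho\dot\theta\|^2+\|\dot\bb\|^2$ we obtain
\[
\frac d{dt}\int\rho\kappa\dot\theta^2dx+\|Q_x\|^2\ls Y^2+\|\dot u_x\|^2+\|\dot\w_x\|^2 .
\]
Next differentiate $J\dot\bb+u_y\bb-\w_y=(\nu\bb_y/J)_y$ in time and test with $\dot\bb$:
\[
\frac d{dt}\|\dot\bb\|^2+c\|\dot\bb_x\|^2\ls Y+\|\dot u_x\|^2+\|\dot\w_x\|^2+\|Q_x\|^2 .
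\]
Add a small multiple of this inequality to the previous one. Since $\int_0^TYdt\ls1$, Gronwall's inequality bounds $\sup_tY$ and the norms of $\dot\theta$ and $\dot\bb$ in $L^2(0,T;H^1)$.

By Lemma \ref{L6}, $\rho_x$ is bounded in $L^\infty L^2$. The equations \eqref{sys} then bound $(u,\w,\bb,\theta)$ in $L^\infty(0,T;H^2)$. Differentiating them in $x$ bounds $(\w,\bb,\theta)$ in $L^2(0,T;H^3)$ and gives $\|u_{xxx}\|\ls1+\|\dot u_x\|+\|\rho_{xx}\|$. The continuity equation gives
\[
\frac d{dt}\|\rho_{xx}\|^2\ls1+\|\rho_{xx}\|^2+\|u_{xxx}\|^2 .
\]
This bounds $\rho_{xx}$ in $L^\infty L^2$ and $u_{xxx}$ in $L^2L^2$. The time derivatives are recovered from $\partial_t=D_t-u\partial_x$ and $\rho_t=-(\rho u)_x$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
\emph{Existence.} By Lemma \ref{L4} the approximate density is $\gtrsim\varepsilon$. With Lemma \ref{L13}, this shows $T_*=\infty$. The bounds are uniform in $\varepsilon$. By the Aubin--Lions lemma, a subsequence of the approximate solutions converges in $C([0,T];C^1(\overline\Omega))$ for every $T$ as $\varepsilon\to0$. The limit solves \eqref{a1}--\eqref{a7} and satisfies \eqref{class}.

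\emph{Uniqueness.} Take two solutions with the same data, each written in its own Lagrangian variables. By \eqref{class}, the Jacobians $J_1,J_2$ are bounded above and below and belong to $L^\infty(0,T;H^1)$. Denote differences by a tilde. Then $\tilde K=\bar\kappa\tilde\theta$, where $\bar\kappa=\int_0^1\kappa(\theta_2+s\tilde\theta)ds\ge\kappa_0$. Put
\[
Y=\|\tilde J\|^2+\|\sqrt{\rho_0}\tilde\theta\|^2+\|\tilde\bb\|^2,\qquad \Delta=\|\tilde u_y\|^2+\|\tilde\w_y\|^2,
\]
and let $a=1+\|\dot\theta_1\|_\infty+\|\dot\theta_2\|_\infty+\|\dot\bb_2\|_\infty\in L^2(0,T)$. The momentum equations give
\begin{equation}\label{u1}
\frac d{dt}\int\rho_0(\tilde u^2+|\tilde\w|^2)dy+c\Delta\ls Y .
\end{equation}

The difference of the heat sources is
\[
\widetilde{JS}=\frac{\tilde\nu\,|\bb_{1y}|^2}{J_1}+\mathbf p\cdot\tilde\bb_y+O\big(|\tilde u_y|+|\tilde\w_y|+|\tilde J|+\rho_0|\tilde\theta|\big),
\]
where $\mathbf p=\nu(\theta_2)(\bb_{1y}+\bb_{2y})/J_1\in L^\infty(0,T;H^1)$. We test the difference of the temperature equations with $\tilde K$. Monotonicity of $\nu$ gives $\tilde\nu\tilde K\le0$, and an integration by parts gives $|\int\tilde K\,\mathbf p\cdot\tilde\bb_ydy|\ls\|\tilde K\|_{H^1}\|\tilde\bb\|$. Using also $|D_t\bar\kappa|\ls a$, $D_t\tilde J=\tilde u_y$ and Lemma \ref{aux}(i), we obtain
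\begin{equation}\label{u2}
\frac d{dt}\int(\rho_0\bar\kappa\tilde\theta^2+\tilde J^2)dy+c\|\tilde K\|_{H^1}^2\ls aY+\Delta .
\end{equation}
Since $|\tilde\nu|\ls|\tilde K|$, testing the difference of the induction equations with $\tilde\bb$ gives
\begin{equation}\label{u3}
\frac d{dt}\int J_1|\tilde\bb|^2dy\ls aY+\Delta+\|\tilde K\|^2 .
\end{equation}
Add \eqref{u1}, \eqref{u2} and \eqref{u3} with weights $1$, $\eta$ and $\eta^2$, where $\eta$ is small. Gronwall's inequality shows that all differences vanish. The two flows then coincide, and so do the two solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $T>0$. For any coefficients satisfying \eqref{H}, the approximate solutions obey $\dot\theta\ge K_{xx}/\rho-C_1\theta^2$ on $[0,T]$. By Lemma \ref{L1}, the constant $C_1$ does not depend on $\kappa$, $\nu$ or $\varepsilon$. The minimum principle gives
\[
\theta\ge\theta_T:=\big((\min\theta_0)^{-1}+C_1T\big)^{-1}.
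\]
Modify $c_1\theta^q$ and $c_2\theta^{-\gamma}$ on $[0,\theta_T/2]$ so that they become positive $C^2$ functions on $[0,\infty)$, the second one nonincreasing. The continuous function $-\nu'K/(\nu\kappa)$ tends to $\gamma/(q+1)$ as $\theta\to\infty$. It is therefore bounded, and \eqref{H} holds. The solution given by Theorem \ref{main} satisfies $\theta\ge\theta_T$ on $[0,T]$, so it solves the original problem there. A positive temperature of class \eqref{class} is continuous on $\overline\Omega\times[0,T]$, hence bounded below, so the uniqueness proof applies unchanged. Since $T$ is arbitrary, the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} G.-Q. Chen and D. Wang, Existence and continuous dependence of large solutions for the magnetohydrodynamic equations, Z. Angew. Math. Phys. 54 (2003), 608--632.

\bibitem{CK} Y. Cho and H. Kim, Existence results for viscous polytropic fluids with vacuum, J. Differential Equations 228 (2006), 377--411.

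\bibitem{DF} B. Ducomet and E. Feireisl, The equations of magnetohydrodynamics: on the interaction between matter and radiation in the evolution of gaseous stars, Comm. Math. Phys. 266 (2006), 595--629.

\bibitem{FHL} J. Fan, S. Huang and F. Li, Global strong solutions to the planar compressible magnetohydrodynamic equations with large initial data and vacuum, Kinet. Relat. Models 10 (2017), 1035--1053; arXiv:1206.3624.

\bibitem{FJN} J. Fan, S. Jiang and G. Nakamura, Vanishing shear viscosity limit in the magnetohydrodynamic equations, Comm. Math. Phys. 270 (2007), 691--708.

\bibitem{FY} J. Fan and W. Yu, Strong solution to the compressible magnetohydrodynamic equations with vacuum, Nonlinear Anal. Real World Appl. 10 (2009), 392--409.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

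\bibitem{HW} X. Hu and D. Wang, Global solutions to the three-dimensional full compressible magnetohydrodynamic flows, Comm. Math. Phys. 283 (2008), 255--284.

\bibitem{HJ} Y. Hu and Q. Ju, Global large solutions of magnetohydrodynamics with temperature-dependent heat conductivity, Z. Angew. Math. Phys. 66 (2015), 865--889.

\bibitem{HSS} B. Huang, X. Shi and Y. Sun, Global strong solutions to magnetohydrodynamics with density-dependent viscosity and degenerate heat-conductivity, Nonlinearity 32 (2019); arXiv:1809.04451.

\bibitem{Kaz} A. V. Kazhikhov, A priori estimates for the solutions of equations of magnetic gas dynamics, in: Boundary Value Problems for Equations of Mathematical Physics, Krasnoyarsk, 1987 (in Russian).

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.

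\bibitem{LiLiu} Jing Li and Z. Liu, Large-time behavior for one-dimensional planar compressible magnetohydrodynamic equations on unbounded domains, arXiv:2609.20126.

\bibitem{Li} Jinkai Li, Global well-posedness of the one-dimensional compressible Navier--Stokes equations with constant heat conductivity and nonnegative density, SIAM J. Math. Anal. 51 (2019); arXiv:1801.09395.

\bibitem{LL1} Jinkai Li and M. Li, Global strong solutions to the Cauchy problem of the planar non-resistive magnetohydrodynamic equations with large initial data, arXiv:2105.14665.

\bibitem{LL2} Jinkai Li and M. Li, Global well-posedness of planar MHD system without heat conductivity, arXiv:2506.18057.

\bibitem{LW} S. Li and H. Wang, Global well-posedness for planar compressible magnetohydrodynamics with degenerate viscosity on unbounded domains, arXiv:2610.00278.

\bibitem{LLS} Y. Li, P. Lu and Z. Shang, Global strong solutions to the 1D full compressible Navier--Stokes equations with temperature-dependent coefficients and vacuum, arXiv:2610.04894.

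\bibitem{LSX} B. L\"u, X. Shi and C. Xiong, Global existence of strong solutions to the planar compressible magnetohydrodynamic equations with large initial data in unbounded domains, arXiv:2009.09860.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{SH} L. Spitzer and R. H\"arm, Transport phenomena in a completely ionized gas, Phys. Rev. 89 (1953), 977--981.

\bibitem{Tr} N. S. Trudinger, Pointwise estimates and quasilinear parabolic equations, Comm. Pure Appl. Math. 21 (1968), 205--226.

\bibitem{VH} A. I. Vol'pert and S. I. Hudjaev, On the Cauchy problem for composite systems of nonlinear differential equations, Math. USSR-Sb. 16 (1972), 517--544.

\bibitem{W} D. Wang, Large solutions to the initial-boundary value problem for planar magnetohydrodynamics, SIAM J. Appl. Math. 63 (2003), 1424--1441.

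\bibitem{WZ} H. Wen and C. Zhu, Global classical large solutions to Navier--Stokes equations for viscous compressible and heat-conducting fluids with vacuum, SIAM J. Math. Anal. 45 (2013), 431--468.

\end{thebibliography}

\end{document}
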